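\documentclass[aps,pra,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Retrieving the angular momentum of Stark wave packets with a weak half cycle pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what can be learned about a hydrogenic Stark wave packet from a weak half-cycle pulse (HCP) followed by state-selective field ionization (SSFI) that resolves only the principal quantum number. In the weak-kick limit, the spectrum at one delay fixes the population of every angular momentum state, for any pure or mixed packet. For a generic finite kick, the delay-dependent spectrum fixes the density matrix up to one symmetry, and it completely fixes a pure packet that spans two or more manifolds. We give an explicit inversion with an error bound, and show that a weak kick cannot reliably reveal the angular momentum of a single atom.
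\end{abstract}
\maketitle

\section{Introduction}

A Rydberg atom can hold a data register in the amplitudes and phases of its electronic wave packet~\cite{Ahn}. A static electric field enlarges the register by carrying the optically excited states to high angular momentum $\ell$~\cite{WenRangan}, but the added states are useful only if they can be read. Wen, Pisharody, Murray and Bucksbaum~\cite{Wen} probed a cesium Stark wave packet with a weak half-cycle pulse (HCP) and state-selective field ionization (SSFI). They identified Kepler beats, Stark revivals and fractional revivals in the delay-dependent spectrum, or quantum carpet, and suggested that the method could become a single-shot detector of angular momentum states. They left open whether the spectrum actually determines the angular momentum composition.

Other readout methods cover part of this problem. Wave packet holography gives amplitudes and phases, but only for states that a reference pulse can excite~\cite{Weinacht,Leichtle,Murray04}. Information that one HCP has moved out of those states can be brought back by a second HCP~\cite{Murray06}. Ionizing HCP's give momentum distributions~\cite{Jones,Campbell}, and quantum beat revivals give low moments of the position of high-$\ell$ packets~\cite{Wyker}. The state of one ladder in a Stark manifold has been reconstructed with radio-frequency rotations and level-selective microwave probes~\cite{Signoles}. On the theoretical side, it is known that free evolution can replace a change of measurement basis~\cite{Leonhardt,Peruzzo}. Kech~\cite{Kech} proved that this gives complete tomography for almost every measurement with enough outcomes, if the Bohr frequencies are nondegenerate. That theorem does not apply here, because the linear Stark spectrum is highly degenerate and the measurement is a specific one.

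In this work, we settle the question for a hydrogenic atom in the impulse approximation. We prove that one spectrum determines the angular momentum composition in the weak-kick limit, and we find exactly which part of the density matrix the whole carpet determines. No reference packet and no resolution of levels within a manifold are needed. We also give a stable inversion for coherent packets and a limit on single-atom readout. All results are analytical.

\section{Measurement Procedure}

We use atomic units. A packet with $m=0$ is prepared in a static field $F\hat z$, with $F>0$. It occupies a finite set of manifolds, which we call the register, and its density matrix $\rho$ is otherwise arbitrary. With $\xi=r+z$, $\eta=r-z$ and $\alpha=1/n$, the Stark states and their energies are taken to be~\cite{Bethe}
\begin{equation}\label{states}
\langle \vec r\,|nk\rangle=\frac{\alpha^2}{\sqrt\pi}\,e^{-\alpha(\xi+\eta)/2}L_a(\alpha\xi)L_{a'}(\alpha\eta),\qquad
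E_{nk}=-\frac1{2n^2}+\frac32Fnk .
\end{equation}
Here $a+a'=n-1$, $k=a-a'$, and $L_a$ is a Laguerre polynomial. The product $nk$ is even, so every Stark shift is an integer multiple of $3F$. A tilde will mark the quantities that belong to a second state of the register.

After a delay $\tau$, the HCP transfers a momentum $Q$ along $z$. As in Ref.~\cite{Wen}, it acts as the operator $e^{iQz}$. SSFI then records the manifold $\nu$ in which the electron is found. If $P_\nu$ is the projector on that manifold, row $\nu$ of the carpet is
\begin{equation}\label{carpet}
S_\nu(\tau)=\Tr[\rho(\tau)A_\nu],\qquad A_\nu=e^{-iQz}P_\nu e^{iQz}.
\end{equation}
We write $\beta=1/\nu$, and let $\mathcal I$ be any infinite set of rows outside the register. Although $\mathcal I$ is infinite, each reconstruction uses only finitely many of its rows. The angular momentum composition is the set of populations $p_{n\ell}(\tau)=\langle n\ell|\rho(\tau)|n\ell\rangle$.

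\section{Data Analysis}

We state the results here and prove them in Sec.~\ref{calc}. The first concerns the spectrum at one delay, which is what a single laser shot on many atoms provides.

\medskip\noindent\textbf{Theorem 1.} \emph{For each state $|n\ell\rangle$ of the register there are real numbers $g_\nu^{n\ell}$, finitely many of them nonzero and depending only on the register and on $\mathcal I$, such that}
\begin{equation}\label{oneshot}
p_{n\ell}(\tau)=\frac1{Q^2}\sum_{\nu\in\mathcal I}g_\nu^{n\ell}S_\nu(\tau)+O(Q)
\end{equation}
\emph{uniformly in $\rho$ and $\tau$. If the register is a single manifold $n$, then $\mathcal I$ may be replaced by any $2n$ rows $\nu\ne n$.}
\medskip

Scanning the delay removes the $O(Q)$ error and gives access to the coherences.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that $(n^{-2}-\tilde n^{-2})/(3F)$ is not an integer for any two different manifolds of the register. For all but finitely many $Q$, and so for every sufficiently weak nonzero kick, the following holds. Two density matrices give the same rows $\nu\in\mathcal I$ on an interval of delays if and only if their difference $X$ satisfies}
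\begin{equation}\label{kernel}
\langle nk|X|\tilde n\tilde k\rangle=0\quad(n\ne\tilde n),\qquad
\langle nk|X|n\tilde k\rangle=-\langle n,-\tilde k|X|n,-k\rangle .
\end{equation}
\emph{In particular, the carpet determines every $p_{n\ell}(\tau)$ exactly. A pure packet that occupies at least two manifolds shares its carpet with no other state of the register, pure or mixed.}
\medskip

The ambiguity in Eq.~(\ref{kernel}) comes from combining the reflection $z\to-z$ with time reversal. For example, the states $|nk\rangle$ and $|n,-k\rangle$ give identical carpets for every $Q$.

For a pure packet in two adjacent manifolds, one row is enough and the inversion is explicit. Let $\Omega=\frac12[n^{-2}-(n+1)^{-2}]$ be the Kepler frequency. Label the states of manifold $n$ by $a=0,\dots,n-1$ and those of manifold $n+1$ by $b=0,\dots,n$, as in Eq.~(\ref{states}). A pair of such states beats at the frequency
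\begin{equation}\label{vernier}
\omega_{ba}=\Omega+3F\,[(n+1)b-na-n].
\end{equation}
The integer in brackets is congruent to $a+1$ modulo $n+1$, so it determines $a$, and then $b$. The two Stark ladders thus act as a vernier, and each line of the Kepler beat belongs to just one pair of states.

We use the $2n$ lines with $b=a$ or $b=a+1$. They link all $2n+1$ states into a chain that alternates between the two manifolds. Let $\gamma_{2a+1}$ be the amplitude of state $a$ in manifold $n$, and let $\gamma_{2b}$ be the complex conjugate of the amplitude of state $b$ in manifold $n+1$. Line $i$ of the chain, $i=0,\dots,2n-1$, contributes $W_ih_ie^{i\omega_i\tau}$ to $S_{n+1}(\tau)$. Here $h_i=\gamma_i\gamma_{i+1}$, and the weight $W_i=\langle b|A_{n+1}|a\rangle$ is known from Eq.~(\ref{form}) below. Fourier analysis gives the $h_i$, and we set
\begin{equation}\label{chain}
\gamma_0=1,\qquad \gamma_{i+1}=h_i/\gamma_i .
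\end{equation}
Rescaling the even and odd entries to the two unkicked manifold populations gives the wave function up to a global phase. The chaining of neighboring phases is borrowed from spectral shearing interferometry~\cite{Iaconis}.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $F\le(2n+1)/[6n^2(n+1)^4]$. Suppose that the two manifold populations are known, that all $2n+1$ amplitudes have modulus at least $c>0$, and that $K=\sum_i|W_i|^{-1}$ is finite. For $0<\epsilon,\epsilon'<1$, a sample of}
\begin{equation}\label{atoms}
N\ge\frac{256K^2}{\epsilon^2c^4}\ln\frac{8n}{\epsilon'}
\end{equation}
\emph{atoms gives the wave function, up to a global phase, to within $\epsilon$ in norm with probability at least $1-\epsilon'$. The longest delay is $O(F^{-1}\ln[nK/(\epsilon c^2)])$. If $0<|Q|\le n/[120(n+1)^4]$, then $K\le24(1+\ln n)/(n|Q|)$.}
\medskip

For such kicks and evenly spread amplitudes, $c^2\sim1/n$, the cost is $O(\epsilon^{-2}Q^{-2}\ln^3n)$ atoms at fixed confidence. The condition on $F$ is essentially the Inglis--Teller limit, and equals 126~V/cm for $n=26$. The lines are resolved on the time scale $2\pi/(3F)$. This is $n$ Stark periods, or 3.3~ns at the field of 80~V/cm used in Ref.~\cite{Wen}.

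These three results concern ensembles. For one atom the answer is negative.

\medskip\noindent\textbf{Theorem 4.} \emph{Let one atom be prepared in $|n\ell\rangle$, with $\ell$ uniform on $\{0,\dots,n-1\}$. For any delay, a guess based on the final manifold, or on the final energy if the atom ionizes, is correct with probability at most}
\begin{equation}\label{single}
\frac1n+\frac{36}5\,n|Q|\sqrt{1+\frac{n^2Q^2}4}\,.
\end{equation}

For $n=26$ and $Q=0.002$, the values of Ref.~\cite{Wen}, this is below 0.42. At large $n$, a fixed success probability requires $|Q|$ to be at least of the order of the orbital momentum $1/n$.

\section{Analytical Calculation}\label{calc}

\subsection{Separating the manifolds}

Each pair of manifolds in the register leaves its own dependence on $\nu$ in the spectrum. For $\mathrm{Re}\,p>0$, define
\begin{equation}
\Lambda_p(\beta)=\left(\frac{p-\beta}{p+\beta}\right)^{1/\beta},\qquad
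\partial_p\Lambda_p=\frac{2\Lambda_p}{p^2-\beta^2},
\end{equation}
on the branch that is holomorphic at $\beta=0$.

\medskip\noindent\textbf{Lemma.} \emph{Consider a finite sum $\sum R_{p\tilde p}(\beta)\Lambda_p\Lambda_{\tilde p}$ over distinct unordered pairs $\{p,\tilde p\}$, with $p=\tilde p$ allowed and with rational functions $R_{p\tilde p}$. If it vanishes at $\beta=1/\nu$ for infinitely many positive integers $\nu$, then every $R_{p\tilde p}$ is identically zero.}
\medskip

The sum is meromorphic at $\beta=0$, where its zeros accumulate, so it vanishes identically. The branch points $\pm p$ are all distinct. Continuation once around $\beta=p$ therefore multiplies $\Lambda_p$ by $\zeta=e^{2\pi i/\beta}$ and leaves the other $\Lambda$'s unchanged. Going zero, one or two times around each $p$ shows that the polynomial $\sum R_{p\tilde p}\Lambda_p\Lambda_{\tilde p}Z_pZ_{\tilde p}$ vanishes whenever every $Z_p$ lies in $\{1,\zeta,\zeta^2\}$. Its degree in each $Z_p$ is at most two, so its coefficients vanish wherever $\zeta^2\ne1$. This proves the Lemma.

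\subsection{The spectrum at one delay}

For $\nu$ outside the register, $A_\nu=Q^2zP_\nu z+O(Q^3)$ as a matrix on the register. We show that any operator $X$ on the register obeys
\begin{equation}\label{key}
\Tr[XzP_\nu z]=0\ \text{ for all }\nu\in\mathcal I
\quad\Longrightarrow\quad
\langle n\ell|X|n\ell\rangle=0\ \text{ for all }n,\ell .
\end{equation}
The space of operators is finite dimensional. Hence Eq.~(\ref{key}) makes each $p_{n\ell}$ a finite linear combination of the functionals $\Tr[\rho zP_\nu z]$, which is Eq.~(\ref{oneshot}).

The radial dipole integrals $R^{\nu\ell'}_{n\ell}=\int r^3R_{\nu\ell'}R_{n\ell}\,dr$ are known in closed form~\cite{Gordon,Bethe}. We derive the features that we need. The Laplace transform of the hydrogen radial function is
\begin{equation}\label{laplace}
\int_0^\infty r^{\ell+1}e^{-pr}R_{\nu\ell}\,dr=2^{\ell+1}\beta^{3/2}w_\ell^{1/2}\Lambda_p\,y^{\ell+1},\qquad
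y=\frac1{p^2-\beta^2},\quad w_\ell=\prod_{j=1}^\ell(1-j^2\beta^2).
\end{equation}
The factor $w_\ell$ vanishes for $\nu\le\ell$, where the state does not exist. Each extra power of $r$ in the integrand acts as $-\partial_p$, with $\partial_p\Lambda_p=2y\Lambda_p$ and $\partial_py=-2py^2$. Inserting a polynomial $f(r)$ thus multiplies the right side by a polynomial in $y$. Its coefficients are independent of $\nu$, its degree is at most $\deg f$, and its constant term is $f(0)$.

Set $p=\alpha$, so that the field-free transition energy is $1/(2y)$. The velocity and acceleration forms of the dipole integral are
\begin{equation}
R^{\nu,\ell+1}_{n\ell}=-2y\int r^2R_{\nu,\ell+1}\Big(\partial_r-\frac\ell r\Big)R_{n\ell}\,dr,\qquad
R^{\nu,\ell-1}_{n\ell}=4y^2\int R_{\nu,\ell-1}R_{n\ell}\,dr .
\end{equation}
Both $R_{n\ell}$ and $(\partial_r-\ell/r)R_{n\ell}$ have the form $r^\ell f(r)e^{-\alpha r}$ with $\deg f\le n-1-\ell$. In both cases $f(0)\neq0$, because $R_{n\ell}\propto r^\ell[1-r/(\ell+1)+\cdots]$. Therefore
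\begin{equation}\label{radial}
R^{\nu,\ell+1}_{n\ell}=\beta^{3/2}\Lambda_\alpha w_{\ell+1}^{1/2}\,y^{\ell+3}u_\ell(y),\qquad
R^{\nu,\ell-1}_{n\ell}=\beta^{3/2}\Lambda_\alpha w_{\ell-1}^{1/2}\,y^{\ell+2}v_\ell(y),
\end{equation}
where $u_\ell$ and $v_\ell$ are real polynomials of degree at most $n-1-\ell$ that do not vanish at $y=0$.

It follows that every element of $zP_\nu z$ between manifolds $n$ and $\tilde n$ is $\Lambda_\alpha\Lambda_{\tilde\alpha}$ times a rational function of $\beta$. By the Lemma, the hypothesis of Eq.~(\ref{key}) makes the contribution of each diagonal block vanish separately. Write $s_\ell=\ell/\sqrt{4\ell^2-1}$ for the angular factor, with $s_0=0$. After division by $\beta^3\Lambda_\alpha^2$, block $n$ gives the identity
\begin{equation}\label{identity}
\sum_{\ell=0}^{n-1}d_\ell D_\ell(y)+\sum_{\ell=1}^{n-2}o_\ell O_\ell(y)=0 .
\end{equation}
Here $d_\ell=X_{\ell\ell}$ and $o_\ell=X_{\ell-1,\ell+1}+X_{\ell+1,\ell-1}$ in the basis $|n\ell\rangle$, and
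\begin{align}
D_\ell&=s_{\ell+1}^2w_{\ell+1}y^{2\ell+6}u_\ell^2+s_\ell^2w_{\ell-1}y^{2\ell+4}v_\ell^2,\\
O_\ell&=s_\ell s_{\ell+1}w_\ell\,y^{2\ell+5}u_{\ell-1}v_{\ell+1}.
\end{align}
Since $y^\ell w_\ell=\prod_{j=1}^\ell[j^2+(1-j^2\alpha^2)y]$, these are polynomials in $y$ of degree at most $2n+4$. They have two further properties.

(i) The lowest power of $y$ in $D_\ell$ and in $O_\ell$ is exactly $y^{\ell+5}$. The two terms of $D_\ell$ cannot cancel at this order, because their coefficients have the same sign.

(ii) At the value of $y$ that corresponds to $\nu=j$, with $1\le j<n$, we have $D_\ell=0$ for $\ell>j$ and $O_\ell=0$ for $\ell\ge j$, while $D_j\neq0$. The zeros come from the factors $w$. The value of $D_j$ is a nonzero multiple of $(R_{nj}^{j,j-1})^2$, and $R_{j,j-1}\propto r^{j-1}e^{-r/j}$. This dipole integral is therefore proportional to the $p$ derivative, at $p=1/j$, of the transform (\ref{laplace}) of $R_{nj}$. The derivative is a nonzero multiple of $(j+1)p-1=1/j$.

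We now use the two properties in turn. The coefficient of $y^5$ in Eq.~(\ref{identity}) gives $d_0=0$. Suppose that all $d_\ell$ and $o_\ell$ with $\ell<j$ vanish. Evaluation at $\nu=j$ gives $d_j=0$, and the coefficient of $y^{j+5}$ then gives $o_j=0$. This proves Eq.~(\ref{key}). For a single manifold the Lemma is not needed. The left side of Eq.~(\ref{identity}) is $y^5$ times a polynomial of degree at most $2n-1$, so it vanishes identically if it vanishes on $2n$ rows. This completes the proof of Theorem~1.

\subsection{The full carpet}

We need the kick operator at finite $Q$. Its matrix elements between parabolic states were given by Bersons and Kulsh~\cite{Bersons}; the form below is convenient for summing over a final manifold. We use the volume element $\frac\pi2(\xi+\eta)\,d\xi\,d\eta$ and the identities
\[
L_a(\alpha\xi)e^{-p\xi/2}=L_a(-2\alpha\partial_p)e^{-p\xi/2},\qquad
\int_0^\infty e^{-s\xi}L_b(\beta\xi)\,d\xi=\frac{(s-\beta)^b}{s^{b+1}}.
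\]
For a final state with parabolic numbers $b+b'=\nu-1$, they give
\begin{equation}\label{form}
\langle\nu,b-b'|e^{iQz}|nk\rangle=-4\alpha^2\beta^2\,\mathcal D\,
\frac{(p-\beta)^b(q-\beta)^{b'}}{(p+\beta)^{b+1}(q+\beta)^{b'+1}},\qquad
\mathcal D=L_a(-2\alpha\partial_p)L_{a'}(-2\alpha\partial_q)(\partial_p+\partial_q),
\end{equation}
evaluated at $p=\alpha-iQ$ and $q=\alpha+iQ$. All elements of $A_\nu$ are thus rational in $Q$.

Let $X_\omega$ be the part of $X$ whose matrix elements have Bohr frequency $\omega$. Each row is a finite trigonometric sum, so two carpets agree on an interval exactly when $\Tr[X_\omega A_\nu]=0$ for every $\omega$ and every $\nu\in\mathcal I$. By the hypothesis on $F$, no frequency is shared by a diagonal and an off-diagonal block. Nor is any frequency shared by the blocks $(n,\tilde n)$ and $(\tilde n,n)$ with $n\ne\tilde n$. We treat the two kinds of block separately.

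\emph{Diagonal blocks.} The states (\ref{states}) are real, and $z\to-z$ maps $k$ to $-k$. Complex conjugation and this reflection each reverse $Q$, so
\begin{equation}
\langle n\tilde k|A_\nu|nk\rangle=\langle n,-k|A_\nu|n,-\tilde k\rangle .
\end{equation}
The pairs $(k,\tilde k)$ and $(-\tilde k,-k)$ also have the same frequency. The part of a diagonal block that is odd under their exchange therefore gives no signal, which proves the ``if'' statement of Theorem~2.

For the converse, let $X_\omega$ be even under the exchange, and first suppose that $\Tr[X_\omega zP_\nu z]=0$ for all $\nu\in\mathcal I$. In block $n$, the elements of $X_\omega$ lie on one diagonal, $k=\kappa+j$ and $\tilde k=\kappa-j$ with $\omega=3Fnj$. They form an even function $x(\kappa)$. With $t_\ell(k)=\langle n\ell|nk\rangle$, Eq.~(\ref{key}) gives
\begin{equation}\label{moments}
\sum_\kappa x(\kappa)\,t_\ell(\kappa+j)\,t_\ell(\kappa-j)=0,\qquad \ell=0,\dots,n-1 .
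\end{equation}
The function $t_\ell$ is a real polynomial of exact degree $\ell$ and parity $(-1)^\ell$. Indeed, the values of the wave functions at the origin give $t_0=n^{-1/2}$. Within the manifold, $z$ has eigenvalues $\frac32nk$ and is tridiagonal in $\ell$, with zero diagonal and nonzero off-diagonal elements $-\frac32ns_\ell\sqrt{n^2-\ell^2}$~\cite{Bethe}. This gives a three-term recurrence for $t_\ell$.

The product in Eq.~(\ref{moments}) is therefore an even polynomial in $\kappa$ of exact degree $2\ell$. These products span all even polynomials of degree at most $2n-2$. There are at most $n$ values of $\kappa$, so $x=0$.

We have shown that the map $X_\omega\mapsto(Q^{-2}\Tr[X_\omega A_\nu])_{\nu\in\mathcal I}$ is injective on even $X_\omega$ at $Q=0$. One of its maximal minors is then a rational function of $Q$ that is nonzero at $Q=0$. It has finitely many zeros, so the map is injective for all but finitely many $Q$.

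\emph{Off-diagonal blocks.} Let $n\ne\tilde n$ and $Q\ne0$. The sum over $b$ of the products of two amplitudes (\ref{form}) is geometric, and yields
\begin{equation}\label{summed}
\langle\tilde n\tilde k|A_\nu|nk\rangle=8\alpha^2\tilde\alpha^2\beta^3\,\mathcal D\tilde{\mathcal D}\,
\frac{\Lambda_p\Lambda_{\tilde p}-\Lambda_q\Lambda_{\tilde q}}{G},\qquad
G=(q+\tilde q)(p\tilde p+\beta^2)-(p+\tilde p)(q\tilde q+\beta^2).
\end{equation}
The operator $\tilde{\mathcal D}$ acts on $\tilde p$ and $\tilde q$, which are then set to $\tilde\alpha+iQ$ and $\tilde\alpha-iQ$. At the evaluation point $G=2i Q(\alpha^2-\tilde\alpha^2)$ is nonzero and independent of $\beta$. All derivatives of $1/G$ are therefore polynomials in $\beta$.

The first term of Eq.~(\ref{summed}) has the form $R_{k\tilde k}(\beta)\Lambda_{\alpha-iQ}\Lambda_{\tilde\alpha+iQ}$ with $R_{k\tilde k}$ rational. The only other block that produces this pair of $\Lambda$'s is $(\tilde n,n)$, and it does not contribute at the same frequency. The Lemma gives
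\begin{equation}\label{line}
\sum\langle nk|X|\tilde n\tilde k\rangle\,R_{k\tilde k}(\beta)\equiv0,
\end{equation}
where the sum runs over the pairs with a fixed value of $nk-\tilde n\tilde k$. Different pairs in the sum have different values of $a$. It is therefore enough to show that $R_{k\tilde k}$ has a pole of order exactly $a+1$ at $\beta=-p_0$, where $p_0=\alpha-iQ$.

Only derivatives of $\Lambda_p$ produce a pole there. The leading term of $\Lambda_p^{-1}\partial_p^r\Lambda_p$ is $(-1)^r(p+\beta)^{-r}\prod_{j=0}^{r-1}(j+1/\beta)$, and the product is nonzero because $p_0$ is not real. The highest derivative in $\mathcal D$ is $\partial_p^{a+1}$. At $p=p_0$ and $\beta=-p_0$, the denominator factorizes as
\[
G=-(q-p_0)\,s\,s',\qquad s=\tilde p+p_0,\quad s'=\tilde q-p_0 .
\]
The coefficient of the pole of order $a+1$ is thus a nonzero constant times
\begin{equation}\label{residue}
\left[L_{a'}(-2\alpha\partial_q)\frac1{q-p_0}\right]
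\left[\Lambda_{\tilde p}^{-1}\,\tilde{\mathcal D}\,\frac{\Lambda_{\tilde p}}{ss'}\right].
\end{equation}
We use $L_a(-2\alpha\partial_s)s^{-1}=(s-2\alpha)^a/s^{a+1}$. The first bracket equals $(2iQ-2\alpha)^{a'}/(2iQ)^{a'+1}$, which is nonzero. The second is rational in $Q$, and is evaluated at $s=\tilde\alpha+\alpha$ and $s'=\tilde\alpha-\alpha$. As $Q\to\infty$, the function $\partial_s\ln\Lambda_{\tilde p}=2/[s(s-2p_0)]$ tends to zero with all its derivatives. The second bracket therefore tends to
\begin{equation}
(\partial_s+\partial_{s'})\frac{(s-2\tilde\alpha)^{\tilde a}(s'-2\tilde\alpha)^{\tilde a'}}{s^{\tilde a+1}s'^{\,\tilde a'+1}}
=\frac2{\alpha^2-\tilde\alpha^2}\,
\frac{(\alpha-\tilde\alpha)^{\tilde a}(-\alpha-\tilde\alpha)^{\tilde a'}}{(\tilde\alpha+\alpha)^{\tilde a+1}(\tilde\alpha-\alpha)^{\tilde a'+1}}\ne0 .
\end{equation}
Expression (\ref{residue}) thus vanishes for only finitely many $Q$. For all other $Q$ the poles in Eq.~(\ref{line}) have distinct orders, and every coefficient must be zero. This proves Eq.~(\ref{kernel}).

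\emph{Consequences.} Since $t_\ell(k)t_\ell(\tilde k)=t_\ell(-\tilde k)t_\ell(-k)$, an operator obeying Eq.~(\ref{kernel}) contributes nothing to $p_{n\ell}(\tau)$. Now let $\rho'$ have the same carpet as a pure state $\sum_n\sqrt{\pi_n}\,|e_n\rangle$, where $|e_n\rangle$ is a unit vector in manifold $n$. Then $\rho'$ has the same off-diagonal blocks, and its diagonal blocks have traces $\pi_n$. For two occupied manifolds, positivity gives
\[
\pi_n\pi_{\tilde n}=|\langle e_n|\rho'|e_{\tilde n}\rangle|^2\le\langle e_n|\rho'|e_n\rangle\langle e_{\tilde n}|\rho'|e_{\tilde n}\rangle\le\pi_n\pi_{\tilde n}.
\]
Equality forces each occupied diagonal block to be $\pi_n|e_n\rangle\langle e_n|$, and the unoccupied blocks vanish. Hence $\rho'$ is the given pure state, and Theorem~2 is proved.

\subsection{Error of the explicit inversion}

The chain frequencies are $\Omega+3Fj$ with $|j|\le n$. Frequencies within a manifold are at most $3Fn(n+1)$, and the conjugates of the lines (\ref{vernier}) are at most $-\Omega+3Fn^2$. The condition on $F$ reads $\Omega\ge3F(n+1)^2$. Every chain line is therefore at least $3F$ away from every other line of the signal.

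For each atom, draw $\tau$ as the sum of $J$ independent variables uniform on $[0,2e/(3F)]$. The mean of $e^{i\omega\tau}$ then has modulus at most $e^{-J}$ for $|\omega|\ge3F$. Let $\chi=1$ if the atom is found in row $n+1$, and $\chi=0$ otherwise. We estimate $W_ih_i$ by the sample mean of $\chi e^{-i\omega_i\tau}$.

Put $\delta=\epsilon c^2/(4K)$. On the $m=0$ states, $A_{n+1}$ has Hilbert--Schmidt norm $\sqrt{n+1}$. By the Cauchy--Schwarz inequality, the bias from the other lines is at most $\sqrt{n+1}\,e^{-J}$. This is at most $\delta/2$ for $J=\lceil\ln(2\sqrt{n+1}/\delta)\rceil$, which gives the stated longest delay. By Hoeffding's inequality~\cite{Hoeffding} for the real and imaginary parts, the probability that any of the $2n$ statistical errors exceeds $\delta/2$ is at most $8ne^{-N\delta^2/16}\le\epsilon'$.

Outside this event, the relative errors of the $h_i$ add up to at most $\theta=\delta K/c^2=\epsilon/4$. Each entry produced by Eq.~(\ref{chain}) is a product of distinct factors $h_i^{\pm1}$, so its relative error is at most $\theta/(1-\theta)\le2\theta$. Normalization at most doubles the error of a vector. The final error is thus at most $4\theta=\epsilon$.

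It remains to bound $K$. With $\nu=n+1$ and $t=(\alpha-\beta)/(\alpha+\beta)=1/(2n+1)$, the standard Laguerre integral~\cite{GR} is
\begin{gather*}
\int_0^\infty e^{-(\alpha+\beta)\xi/2}L_a(\alpha\xi)L_b(\beta\xi)\,d\xi=\frac{2f_{ab}(t)}{\alpha+\beta},\\
f_{aa}={}_2F_1(-a,a+1;1;t^2),\qquad f_{a,a+1}=(a+1)\,t\,{}_2F_1(-a,a+2;2;t^2).
\end{gather*}
We use $\Omega z_{ba}=-\langle b|\partial_z|a\rangle$ and $\partial_z=2(\xi\partial_\xi-\eta\partial_\eta)/(\xi+\eta)$. On $e^{-\alpha\xi/2}L_a(\alpha\xi)$, the operator $\xi\partial_\xi$ acts as $\alpha\partial_\alpha$, and $\alpha\partial_\alpha t=(1-t^2)/2$. For $b=a+1$ this gives
\begin{equation}
|z_{ba}|=\frac{n(n+1)}{2n+1}(1-t^2)^2\left|f_{a'a'}\,\partial_tf_{a,a+1}-f_{a,a+1}\,\partial_tf_{a'a'}\right| .
\end{equation}
Because $n^2t^2<1/4$, the series for these functions and their derivatives alternate with decreasing terms. Their first two terms give
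\[
f_{a'a'}\ge\tfrac34,\qquad \partial_tf_{a'a'}\le0,\qquad f_{a,a+1}>0,\qquad \partial_tf_{a,a+1}\ge\tfrac58(a+1).
\]
With $1-t^2\ge8/9$, we obtain $|z_{ba}|\ge n(a+1)/6$. By reflection, the lines with $b=a$ obey $|z_{ba}|\ge n(a'+1)/6$.

Every unit vector $\phi$ in manifold $n$ satisfies $\|z\phi\|^2\le\|z^2\phi\|\le\langle r^4\rangle^{1/2}\le5n^4$, since $\langle r^4\rangle\le n^4(63n^4+105n^2+12)/8$~\cite{Bethe}. The second $Q$ derivative of $W_i$ is a matrix element of $-[z,[z,P_{n+1}]]$ between kicked states, so its modulus is at most $20(n+1)^4$. Taylor's theorem gives
\[
|W_i-iQz_{ba}|\le10Q^2(n+1)^4 .
\]
In the stated range of $Q$, this implies $|W_i|\ge|Qz_{ba}|/2$. Summing the reciprocals over both families of lines gives $K\le24(1+\ln n)/(n|Q|)$, and proves Theorem~3.

\subsection{A single atom}

Let $H$ be the field-free Hamiltonian, with levels $E_n$. At any delay the atom is in a state $\phi$ of manifold $n$, for which $\langle p_z\rangle=0$ and $\langle p_z^2\rangle\le n^{-2}$. Since $e^{-iQz}He^{iQz}=H+Qp_z+Q^2/2$,
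\begin{equation}
\|(H-E_n)e^{iQz}\phi\|^2\le\sigma^2\equiv Q^2/n^2+Q^4/4 .
\end{equation}
A set of outcomes at distance $\Delta$ from $E_n$ thus has probability at most $\sigma^2/\Delta^2$.

An optimal guessing rule divides the outcomes into $n$ disjoint sets, one for each $\ell$. Order them by their distance from $E_n$. At most $2j-1$ levels lie closer to $E_n$ than $E_{n+j}$ does. The sets in positions $2j$ and $2j+1$ are therefore at a distance of at least $E_{n+j}-E_n$, which is at least $5j/(9n^3)$ for $j\le n/2$. With $g=9\sigma n^3/5$, the success probability is at most
\begin{equation}
\frac1n\Big[1+2\sum_{j\ge1}\min(1,g^2/j^2)\Big]\le\frac{1+4g}n ,
\end{equation}
where the sum has been bounded by its integral over $(0,\infty)$. This is Eq.~(\ref{single}).

\section{Discussion and Conclusions}

The detector proposed in Ref.~\cite{Wen} works, in the hydrogenic model, because different angular momenta leave linearly independent patterns across the final manifolds. The proof uses both ends of the pattern. Large energy transfers favor low $\ell$, while the low-lying final manifolds exclude high $\ell$. Those extreme rows need not be measured, since the analytic dependence on $\nu$ carries their information to the other rows.

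Several assumptions can be relaxed. Theorem~1 does not use the Stark energies. It also holds for any fixed $m$, with $s_\ell^2=(\ell^2-m^2)/(4\ell^2-1)$ and the induction started at $\ell=|m|$. Known higher-order Stark shifts do not remove any of the information found in Theorem~2, provided that they split degenerate lines without merging distinct ones. The inversion of Theorem~3 needs only known frequencies and a gap around the chain lines.

Other limitations remain. We have neglected quantum defects, field-induced mixing of the manifolds and the finite duration of the HCP, so the theorems do not apply directly to the cesium data of Ref.~\cite{Wen}. Theorems~1 and 2 use more rows than were recorded there. We have not bounded the sensitivity of these two reconstructions to noise, and we expect it to grow quickly with $n$. We have also not located the finitely many exceptional kicks in Theorem~2. Only Theorem~3 comes with a noise guarantee, and its constants are conservative.

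In summary, a weak HCP followed by manifold-resolved SSFI determines the angular momentum composition of an arbitrary hydrogenic Stark wave packet. One delay suffices in the weak-kick limit, and a scan of the delay gives everything except the part of each diagonal block that is odd under combined reflection and time reversal. The method is a complete probe of ensembles of pure packets in two or more manifolds, but it cannot serve as a reliable detector of $\ell$ for individual atoms.

\begin{thebibliography}{99}
\bibitem{Ahn} J. Ahn, T. C. Weinacht, and P. H. Bucksbaum, Science \textbf{287}, 463 (2000).
\bibitem{WenRangan} H. Wen, C. Rangan, and P. H. Bucksbaum, Phys. Rev. A \textbf{68}, 053405 (2003).
\bibitem{Wen} H. Wen, S. N. Pisharody, J. M. Murray, and P. H. Bucksbaum, arXiv:quant-ph/0407105.
\bibitem{Weinacht} T. C. Weinacht, J. Ahn, and P. H. Bucksbaum, Phys. Rev. Lett. \textbf{80}, 5508 (1998).
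\bibitem{Leichtle} C. Leichtle, W. P. Schleich, I. Sh. Averbukh, and M. Shapiro, Phys. Rev. Lett. \textbf{80}, 1418 (1998).
\bibitem{Murray04} J. M. Murray, S. N. Pisharody, H. Wen, and P. H. Bucksbaum, arXiv:quant-ph/0408083.
\bibitem{Murray06} J. M. Murray, S. N. Pisharody, H. Wen, C. Rangan, and P. H. Bucksbaum, Phys. Rev. A \textbf{74}, 043402 (2006).
\bibitem{Jones} R. R. Jones, Phys. Rev. Lett. \textbf{76}, 3927 (1996).
\bibitem{Campbell} M. B. Campbell, T. J. Bensky, and R. R. Jones, Phys. Rev. A \textbf{59}, R4117 (1999).
\bibitem{Wyker} B. Wyker, S. Ye, F. B. Dunning, S. Yoshida, C. O. Reinhold, and J. Burgd\"orfer, Phys. Rev. A \textbf{84}, 043412 (2011).
\bibitem{Signoles} A. Signoles \emph{et al.}, Nature Phys. \textbf{10}, 715 (2014).
\bibitem{Leonhardt} U. Leonhardt and M. G. Raymer, Phys. Rev. Lett. \textbf{76}, 1985 (1996).
\bibitem{Peruzzo} M. Peruzzo, T. Grigoletto, and F. Ticozzi, arXiv:2509.24636.
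\bibitem{Kech} M. Kech, arXiv:1605.06786.
\bibitem{Bethe} H. A. Bethe and E. E. Salpeter, \emph{Quantum Mechanics of One- and Two-Electron Atoms} (Springer, Berlin, 1957).
\bibitem{Iaconis} C. Iaconis and I. A. Walmsley, Opt. Lett. \textbf{23}, 792 (1998).
\bibitem{Gordon} W. Gordon, Ann. Phys. (Leipzig) \textbf{394}, 1031 (1929).
\bibitem{Bersons} I. Bersons and A. Kulsh, Phys. Rev. A \textbf{55}, 1674 (1997).
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed. (Academic, 2007), Sec.~7.414.
\end{thebibliography}

\end{document}
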